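\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\halfline}{\vskip6pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
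\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\title[Calibrated framings of projective spaces]{A short proof of the classification of calibrated framings of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi's framed duality extends polar duality to toric varieties equipped with a strictly effective invariant divisor. We give a short proof of his theorem determining the framings of $\PP^n$ on which this duality is involutive, together with their duals. The argument finds the lattice points of the dual framing polytope without computing its vertices, and the covering group of the dual variety without computing a determinant. It also shows that this group is $(\Z/d\Z)^{n-1}$, with an explicit action, for every framing of degree $d$ with coprime coefficients. The $A$-side mirror test for projective hypersurfaces follows in a few lines.
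\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Batyrev \cite{Batyrev94} constructed mirror pairs of Calabi--Yau hypersurfaces from polar pairs of reflexive polytopes. In \cite{R-fTV}, Rossi replaced the anti-canonical divisor in that construction by an arbitrary invariant divisor with positive coefficients, called a \emph{framing}. The resulting \emph{$f$-duality} need not be an involution. When applying it twice returns the initial data, the $f$-process is called \emph{calibrated}, and one obtains a candidate mirror pair.

The main classification and existence result of that paper is \cite[Thm.~4.1]{R-fTV}. It determines the calibrated framings of $\PP^n$ and describes their duals as finite quotients of weighted projective spaces. In this way it extends the Greene--Plesser construction \cite{GP} to projective hypersurfaces of every degree $d\ge n+1$. The purpose of this note is to prove that theorem in full, by a simpler argument (Theorem~\ref{thm:main}).

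The original proof works with matrices in a basis of the lattice. It inverts $n+1$ submatrices of the dual fan matrix to find the rational vertices of the dual framing polytope $\Delta_\bb$, and estimates their coordinates in order to locate the lattice points. It then applies a general calibration criterion \cite[Thm.~2.17]{R-fTV}. The order of the covering group comes from the maximal minors of the same matrix, combined with an identity between iterated gcd's and lcm's. The action is taken from \cite{RT}. The sequel \cite{R-fpCI} applies the same techniques to complete intersections, and \cite{R-nc} studies non-calibrated processes. We know of no other proof of the theorem.

Here we use the usual symmetric coordinates $N=\Z^{n+1}/\Z\one$ for the fan of $\PP^n$. Two observations then replace the computations above.

\halfline\noindent\textbf{Lattice points without vertices.}
Represent each point of $N$ by the vector whose smallest entry is $0$. The inequality of $\Delta_\bb$ indexed by a vanishing entry becomes an upper bound on a sum of non-negative integers, and the lattice points can be read off from it.

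\halfline\noindent\textbf{The group without determinants.}
Let $d$ be the degree of the framing. The lattice spanned by the ray generators of the dual fan contains $dM$, and modulo $dM$ all these generators are multiples of one primitive vector. So the covering group is $(\Z/d\Z)^{n-1}$. In \cite{R-fTV} the order $d^{n-1}$ is found in general, while the isomorphism type is computed, through a Smith normal form, for the framing $(1,\ldots,1,d-n)$ \cite[Lem.~5.2]{R-fTV}.

\halfline
The statement is Rossi's, and the intermediate formulas (\ref{points}) and (\ref{c}) also occur in his proof, the second one in matrix form. What is new is the derivation, together with the description of the group for all framings with coprime coefficients. No result of \cite{R-fTV}, \cite{R-fpCI}, \cite{R-nc} or \cite{RT} is used. The only external input to the theorem is the textbook description of a toric variety with $n+1$ rays, recalled in \S\ref{ssec:fake}.

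In \S\ref{sec:prelim} we recall the definitions. The theorem is stated and proved in \S\ref{sec:main}. In \S\ref{sec:hyp} we deduce its consequences for projective hypersurfaces, and \S\ref{sec:further} contains two examples and a remark on the scope of this note.

\section{Preliminaries and notation on framed toric varieties}\label{sec:prelim}

Let $M$ and $N$ be dual lattices of rank $n\ge1$. Our reference for toric varieties is \cite{CLS}. For a polytope $\Delta$ in $M_\R$ or $N_\R$, we write $[\Delta]$ for the convex hull of its lattice points. If $\zero\in\Int\Delta$, the \emph{fan over} $\Delta$ consists of the cones over its proper faces. Its rays correspond bijectively to the vertices of $\Delta$.

\subsection{Framed duality}
The following definitions are those of \cite[\S2]{R-fTV}. Let $X$ be a complete toric variety with primitive ray generators $\bv_j\in N$ and invariant prime divisors $D_j$. A \emph{framing} of $X$ is a divisor $D_\ba=\sum_ja_jD_j$ with positive integer coefficients, and $(X,\ba)$ is then a \emph{framed toric variety}. Put
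\[
\Delta_\ba:=\{\bu\in M_\R\mid \langle\bu,\bv_j\rangle\ge-a_j\ \text{for all } j\}.
\]

\begin{definition}[$f$-dual]
Let $k$ be the least positive integer with $\zero\in\Int[k\Delta_\ba]$. Let $\XX_\ba$ be the toric variety of the fan over $[k\Delta_\ba]$, and let $\bl_i\in M$ be its primitive ray generators. The \emph{$f$-dual} of $(X,\ba)$ is $(\XX_\ba,\bb)$, where
\begin{equation}\label{b}
b_i:=\max_j\bigl(-\langle\bl_i,\bv_j\rangle\bigr).
\end{equation}
These integers are positive because $X$ is complete.
\end{definition}

\begin{definition}[Calibration]\label{def:cal}
Let $(\XX_\bb,\bc)$ be the $f$-dual of $(\XX_\ba,\bb)$. The \emph{$f$-process}
\[
(X,\ba)\rightsquigarrow(\XX_\ba,\bb)\rightsquigarrow(\XX_\bb,\bc)
\]
is \emph{calibrated} if, after suitable simplicial refinements of the fans of $X$ and $\XX_\bb$ which add no rays, there is a toric isomorphism between the two varieties matching the framings $\ba$ and $\bc$.
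\end{definition}

In particular, in a calibrated process $X$ and $\XX_\bb$ have the same number of rays, and $\sum_ja_j=\sum_jc_j$.

\subsection{Quotients of weighted projective spaces}\label{ssec:fake}
Let $\bl_1,\ldots,\bl_{n+1}\in M$ be primitive vectors generating a sublattice $L$ of finite index. Suppose that $\sum_iq_i\bl_i=\zero$, where the $q_i$ are positive integers with $\gcd(q_1,\ldots,q_{n+1})=1$. Then the toric variety of the complete fan with rays $\R_{\ge0}\bl_i$ is $\PP(\bq)/(M/L)$. The class of $\sum_ir_i\bl_i\in M$, with $r_i\in\Q$, acts on homogeneous coordinates by
\begin{equation}\label{action}
z_i\longmapsto\exp(2\pi\sqrt{-1}\,r_i)\,z_i.
\end{equation}
Indeed, with respect to $L\cong\Z^{n+1}/\Z\bq$ this fan defines $\PP(\bq)$ \cite[Ex.~3.1.17]{CLS}. Enlarging the lattice to $M$ takes the quotient by the kernel $M/L$ of the map of tori $L_\C/L\to M_\C/M$ \cite[Prop.~3.3.7]{CLS}. See also \cite[\S6]{Buczynska} and \cite[\S2]{Kasprzyk}.

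\section{Calibrated framings of $\PP^n$ and their duals}\label{sec:main}

The fan of $\PP^n$ has ray generators $\bv_1,\ldots,\bv_{n+1}$, where the first $n$ form a basis of $N$ and $\bv_{n+1}=-(\bv_1+\cdots+\bv_n)$. For a framing $\ba=(a_1,\ldots,a_{n+1})$ set
\[
d:=\sum_ja_j,\qquad d_i:=\gcd(a_j\mid j\ne i),\qquad q_i:=\frac{a_i}{\lcm(d_j\mid j\neq i)}.
\]
Thus $\bq$ is the \emph{reduced weight vector} of $\ba$. The vector $\ba$ is itself called \emph{reduced} if all $d_i=1$.

\begin{theorem}[cf.\ {\cite[Thm.~4.1]{R-fTV}}]\label{thm:main}
Let $\ba$ be a framing of $\PP^n$ with
\[
a_1\le\cdots\le a_{n+1}\quad\text{and}\quad\gcd(a_1,\ldots,a_{n+1})=1.
\]
Put $k_i:=\lfloor a_n/a_i\rfloor$ for $1\le i\le n$, and
\[
\nabla':=\conv\Bigl(\zero,\frac{a_n}{a_1}\bv_1,\ldots,\frac{a_n}{a_n}\bv_n\Bigr)
=\Bigl\{\sum_{i=1}^nx_i\bv_i\Bigm| x_i\ge0,\ \sum_{i=1}^na_ix_i\le a_n\Bigr\}.
\]
The $f$-process of $(\PP^n,\ba)$ is calibrated if and only if both of the following hold:
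\begin{itemize}
\item[(a)] $\conv(\nabla'\cap N)=\conv(\zero,k_1\bv_1,\ldots,k_n\bv_n)$;
\item[(b)] $d_i=1$ for at least two indices $i$.
\end{itemize}
Whether or not it is calibrated, the $f$-dual is given by
\[
\XX_\ba\cong\PP(\bq)/G_\ba,\qquad
\bb=\Bigl(\frac{a_{n+1}}{d_1},\ldots,\frac{a_{n+1}}{d_n},\frac{a_n}{d_{n+1}}\Bigr),
\]
where $G_\ba\cong(\Z/d\Z)^{n-1}$, so that $|G_\ba|=d^{n-1}$. This group consists of the maps
\begin{equation}\label{Ga}
z_i\longmapsto\exp\bigl(2\pi\sqrt{-1}\,d_iu_i/d\bigr)\,z_i,\qquad \bu\in\Z^{n+1},\quad\sum_iu_i=0.
\end{equation}
Its action is also represented by any torsion matrix $\Gamma=(\gamma_{k,j})$ produced by Algorithm~\ref{alg}. That is, $G_\ba\cong\bigoplus_{k=1}^s\Z/\tau_k\Z$, and the $k$-th generator multiplies $z_j$ by $\exp(2\pi\sqrt{-1}\,\gamma_{k,j}/\tau_k)$.

For reduced $\ba$ one thus has $\XX_\ba\cong\PP(\ba)/G_\ba$ and $\bb=(a_{n+1},\ldots,a_{n+1},a_n)$.
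\end{theorem}

In \cite{R-fTV} the coordinates of $\nabla'$ are listed in the opposite order, which does not affect condition (a). Formula (\ref{Ga}) makes the following algorithm unnecessary. We treat it because it is part of the original statement.

\begin{algorithm}[{\cite[Alg.~4.2]{R-fTV}}, after \cite{RT}]\label{alg}
Let $\Lambda_\ba$ be the matrix whose columns are the ray generators of $\XX_\ba$ in a basis of $M$. For a matrix $B$, write ${}_sB$ for its last $s$ rows.
\begin{enumerate}
\item Write $A\Lambda_\ba=\beta\widetilde\Lambda$, where $A\in\GL_n(\Z)$, the columns of $\widetilde\Lambda$ are ray generators of $\PP(\bq)$, and $\beta=\diag(1,\ldots,1,\tau_1,\ldots,\tau_s)$ with $\tau_1|\cdots|\tau_s$.
\item Add a first row to $\widetilde\Lambda$ to get $U\in\GL_{n+1}(\Z)$ with $U\bq^T=(1,0,\ldots,0)^T$.
\item Choose $W\in\GL_{n+1}(\Z)$ so that the first $n+1-s$ columns of $WU^T$ are in Hermite normal form.
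\item Put $H:={}_s\widetilde\Lambda\cdot({}_sW)^T$.
\item Choose $U_H\in\GL_s(\Z)$ so that $U_HH^T$ is in Hermite normal form. Return $\Gamma:=U_H\cdot{}_sW$, with its $k$-th row read modulo $\tau_k$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify
\[
N=\Z^{n+1}/\Z\one,\qquad M=\Bigl\{\bu\in\Z^{n+1}\Bigm|\sum_iu_i=0\Bigr\},
\]
where $\one=(1,\ldots,1)$ and $\bv_i$ is the class of the standard basis vector $\be_i$. Then $\Delta_\ba+\ba$ is the set of non-negative vectors with sum $d$. So $\Delta_\ba$ is the lattice simplex with vertices
\[
\bmm_i:=d\,\be_i-\ba,
\]
and it contains $\zero$ in its interior. The entries of $\bmm_i$ are the $-a_j$ with $j\neq i$, together with $\sum_{j\ne i}a_j$. Hence the ray generators of $\XX_\ba$ are $\bl_i=\bmm_i/d_i$, and
\begin{equation}\label{pairing}
d_i\langle\bl_i,\bx\rangle=d\,x_i-\ba\cdot\bx .
\end{equation}
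For $\bx=\be_j$ this equals $-a_j$ if $j\ne i$, and is positive if $j=i$. Therefore $d_ib_i=\max_{j\ne i}a_j$, which is the stated formula for $\bb$.

\halfline\noindent\emph{Step I: the lattice points of $\Delta_\bb$.}
By (\ref{pairing}), the polytope $\Delta_\bb$ is defined by
\[
\ba\cdot\bx\le a_{n+1}+d\,x_i\quad(1\le i\le n),\qquad\ba\cdot\bx\le a_n+d\,x_{n+1}.
\]
Represent each point of $N$ by the vector $\bx\in\Z^{n+1}$ with $\min_ix_i=0$. If $x_{n+1}=0$, the last inequality reads $\ba\cdot\bx\le a_n$ and implies all the others. Its solutions are the points of $\nabla'\cap N$. If $x_{n+1}\ge1$, then $x_i=0$ for some $i\le n$. The $i$-th inequality reads $\ba\cdot\bx\le a_{n+1}$, which forces $\bx=\be_{n+1}$. Since $\bv_{n+1}\in\Delta_\bb$ by (\ref{b}), we obtain
\begin{equation}\label{points}
\Delta_\bb\cap N=(\nabla'\cap N)\cup\{\bv_{n+1}\}.
\end{equation}

\halfline\noindent\emph{Step II: calibration.}
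By (\ref{points}), the polytope $P:=[\Delta_\bb]$ contains the simplex
\[
T:=\conv(k_1\bv_1,\ldots,k_n\bv_n,\bv_{n+1}).
\]
As all $k_i\ge1$, we have $\zero\in\Int T$, and the fan over $T$ is the fan of $\PP^n$. In particular $\zero\in\Int P$, so $\XX_\bb$ is defined by the fan over $P$.

Every vertex of $T$ is a vertex of $P$. To see this, write the points (\ref{points}) in the basis $\bv_1,\ldots,\bv_n$. The sum of the coordinates is minimized only at $\bv_{n+1}$. The maximum of the $i$-th coordinate is $k_i$, and among the points attaining it the sum of the coordinates is minimized only at $k_i\bv_i$. Consequently
\[
\XX_\bb\text{ has $n+1$ rays}\iff P=T\iff\nabla'\cap N\subseteq T\iff\text{(a)}.
\]
The last equivalence holds because $\nabla'$ lies in the cone over the facet of $T$ opposite to $\bv_{n+1}$, and this cone meets $T$ in $\conv(\zero,k_1\bv_1,\ldots,k_n\bv_n)$.

Thus (a) is necessary for calibration. Assume it holds. Then $\XX_\bb=\PP^n$, with the same ray generators $\bv_j$, and (\ref{pairing}) gives
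\begin{equation}\label{c}
c_j=\max_{i\ne j}\frac{a_j}{d_i}\le a_j .
\end{equation}
Calibration requires $\sum_jc_j=\sum_ja_j$, hence $\bc=\ba$, and this equality is clearly sufficient. By (\ref{c}), it holds exactly when for every $j$ there is some $i\ne j$ with $d_i=1$. This is condition (b).

\halfline\noindent\emph{Step III: the dual variety.}
A prime dividing two of the numbers $d,d_1,\ldots,d_{n+1}$ divides every $a_j$, so these numbers are pairwise coprime. Hence $q_i=a_id_i/(d_1\cdots d_{n+1})$, and the relation $\sum_ia_i\bmm_i=\zero$ becomes $\sum_iq_i\bl_i=\zero$. The $q_i$ have no common factor, since $q_i|a_i$. By \S\ref{ssec:fake}, we have $\XX_\ba\cong\PP(\bq)/G_\ba$ with $G_\ba=M/L$ and $L=\sum_i\Z\bl_i$.

The lattice $L$ contains the differences $\bmm_i-\bmm_j=d(\be_i-\be_j)$, which generate $dM$. Modulo $dM$ we have $d_i\bl_i\equiv d_1\bl_1$, and $d_i$ is invertible modulo $d$. Therefore
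\begin{equation}\label{L}
L=\Z\bl_1+dM .
\end{equation}
The primitive vector $\bl_1$ is the first vector of some basis of $M$. In that basis $L=\Z\oplus(d\Z)^{n-1}$, so $G_\ba\cong(\Z/d\Z)^{n-1}$. Finally, every $\bu\in M$ satisfies $\sum_iu_i\bmm_i=d\,\bu$, that is, $\bu=\sum_i(d_iu_i/d)\bl_i$. So (\ref{action}) gives (\ref{Ga}).

\halfline\noindent\emph{Step IV: agreement with the algorithm.}
The basis just chosen gives a factorization as in item~(1), with $\beta=\diag(1,d,\ldots,d)$. In any such factorization $\widetilde\Lambda:\Z^{n+1}\to\Z^n$ is onto with kernel $\Z\bq$, so any integer row $\bp$ with $\bp\cdot\bq=1$ serves in item~(2).

Now let the choices in the algorithm be arbitrary. Since $WU^T$ is unimodular, item~(3) means that
\[
WU^T=\begin{pmatrix}I_{n+1-s}&*\\0&H^T\end{pmatrix}.
\]
So $H$ is unimodular, $U_HH^T=I_s$, and $\Gamma U^T=(0\mid I_s)$. Thus $\widetilde\Lambda$ sends the $k$-th row of $\Gamma$ to the $(n-s+k)$-th standard basis vector $\mathbf g_k$ of $\Z^n$. Use $A$ to identify $M$ with $\Z^n$, so that the $\bl_j$ are the columns of $\beta\widetilde\Lambda$. Then $\mathbf g_k$ generates the $k$-th summand of $M/L=\Z^n/\beta\Z^n=\bigoplus_k\Z/\tau_k\Z$, and $\mathbf g_k=\sum_j(\gamma_{k,j}/\tau_k)\bl_j$. By (\ref{action}), it acts as stated.
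\end{proof}

\section{Consequences for hypersurfaces of degree $d\ge n+1$ in $\PP^n$}\label{sec:hyp}

In this section $n\ge2$. If $\ba$ is a calibrated framing of degree $d$, a generic hypersurface $Y^\vee\subset\XX_\ba$ in the linear system of the dual framing is called an \emph{$f$-mirror partner} of the generic hypersurface $Y_d\subset\PP^n$ of degree $d$.

\begin{corollary}[cf.\ {\cite[Cor.~4.3, Lem.~5.2]{R-fTV}}]\label{cor:a0}
For every $d\ge n+1$, the framing $\ba_0=(1,\ldots,1,d-n)$ is calibrated. Its dual is $\PP(\ba_0)/(\Z/d\Z)^{n-1}$, framed by $(d-n,\ldots,d-n,1)$. The $k$-th generator of the group multiplies $z_k$ by $\zeta=\exp(2\pi\sqrt{-1}/d)$, multiplies $z_{n+1}$ by $\zeta^{-1}$, and fixes the other coordinates.
\end{corollary}

\begin{proof}
All $d_i=1$ and $\nabla'=\conv(\zero,\bv_1,\ldots,\bv_n)$, so (a) and (b) hold. The $n$-th entry of $\bl_1$ is $-1$. Hence $\bl_1$ and the vectors $\be_k-\be_{n+1}$, for $1\le k\le n-1$, form a basis of $M$. Now apply (\ref{L}) and (\ref{Ga}).
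\end{proof}

\subsection{The $A$-side test}
In \cite[\S3.2]{R-fTV} the number of complex moduli of $Y^\vee$ is defined as
\[
m_{Y^\vee}:=|\Delta_\bb\cap N|-1-n-\rho .
\]
Here $\rho$ counts the lattice points in the relative interiors of the facets of the anti-canonical polytope $\{\bx\in N_\R\mid\langle\bl_i,\bx\rangle\ge-1\text{ for all }i\}$ of $\XX_\ba$. For $n\ge4$ the Lefschetz theorem gives $h^{1,1}(Y_d)=1$, and the $A$-side topological mirror test for the smooth variety $Y_d$ is the equality $m_{Y^\vee}=1$.

\begin{proposition}[cf.\ {\cite[Thm.~5.3, Prop.~5.9]{R-fTV}}]
For a calibrated framing $\ba$ as in Theorem~\ref{thm:main}, one has $m_{Y^\vee}=|\nabla'\cap N|-n$. This number equals $1$ if and only if $\lfloor a_n/a_1\rfloor=1$. In particular it equals $1$ for $\ba_0$.
\end{proposition}

\begin{proof}
A point $\bx$ counted by $\rho$ satisfies $\langle\bl_i,\bx\rangle=-1$ for one index $i$, and $\langle\bl_j,\bx\rangle\ge0$ for $j\ne i$. Normalize it by $\min_jx_j=0$, so that $\ba\cdot\bx>0$. By (\ref{pairing}), $x_j\ge1$ for $j\ne i$, and hence $x_i=0$. Then $d_i=\ba\cdot\bx\ge\sum_{j\ne i}a_j\ge nd_i$, which is impossible. So $\rho=0$, and (\ref{points}) gives the formula. The set $\nabla'\cap N$ always contains $\zero,\bv_1,\ldots,\bv_n$, and it contains a further point exactly when $2a_1\le a_n$.
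\end{proof}

\section{Further examples and remarks}\label{sec:further}

The next two examples show that neither of the conditions (a) and (b) implies the other.

\begin{example}
For $(\PP^2,(2,3,6))$ one has $\nabla'\cap N=\{\zero,\bv_1,\bv_2\}$ and $(d_1,d_2,d_3)=(3,2,1)$. So (a) holds and (b) fails. The $f$-process returns $\PP^2$, but with the framing $\bc=(2,3,3)$.
\end{example}

\begin{example}
For $(\PP^3,(2,3,5,7))$ all $d_i=1$, so (b) holds. The point $\bv_1+\bv_2$ lies in $\nabla'$ but not in $\conv(\zero,2\bv_1,\bv_2,\bv_3)$, so (a) fails. The fan of $\XX_\bb$ has a fifth ray, generated by $\bv_1+\bv_2$.
\end{example}

\begin{remark}
The $B$-side mirror statement announced in \cite[Thm.~5.13]{R-fTV} concerns Hodge numbers of resolutions of $Y^\vee$. It is a separate result, treated in \cite{R-fpCI}, and nothing is claimed about it here.
\end{remark}

\end{document}
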